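\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the Kesten--McKay law for random\\subensembles of Paley equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magsino, Mixon and Parshall~\cite{MagsinoMP:21} showed that the Kesten--McKay law governs the spectra of random subensembles of real equiangular tight frames of redundancy $2$.
We give a short, self-contained proof based on an exact formula for the orthogonal polynomials of this law, evaluated at a principal submatrix of a conference matrix.
The argument needs no free probability, non-crossing partitions or concentration inequalities, and it removes the assumption that the dimensions form a lacunary sequence.
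\end{abstract}

\section{Introduction}

A frame represents a vector by more inner products than are needed to determine it.
Unit vectors $\varphi_1,\ldots,\varphi_n\in\mathbb{R}^d$ form a \textbf{tight frame} of \textbf{redundancy} $n/d$ if
\[
\sum_{i=1}^n|\langle x,\varphi_i\rangle|^2=\frac{n}{d}\,\|x\|^2
\qquad\text{for all }x\in\mathbb{R}^d,
\]
and an \textbf{equiangular tight frame} if, in addition, $|\langle\varphi_i,\varphi_j\rangle|$ takes a single value for $i\neq j$.
In coding with erasures~\cite{StrohmerH:03,HaikinGMZ:21} and in compressed sensing~\cite{BandeiraFMW:13}, the performance of a frame depends on the singular values of its subensembles.
On the basis of numerical experiments, Haikin, Zamir and Gavish~\cite{HaikinZG:17} predicted the limiting distribution of these singular values for random subensembles of equiangular tight frames.
This paper concerns redundancy $2$, where the prediction was confirmed by Magsino, Mixon and Parshall~\cite{MagsinoMP:21}.

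A \textbf{symmetric conference matrix} of order $n\geq2$ is a symmetric $n\times n$ matrix $S$ with zeros on the diagonal and $\pm1$ elsewhere that satisfies $S^2=(n-1)I$.
The matrix $I+\frac{1}{\sqrt{n-1}}S$ is then the Gram matrix of an equiangular tight frame of redundancy $2$~\cite{StrohmerH:03}, and its principal submatrices are the Gram matrices of the subensembles.
The Paley frames are the examples in which $S$ is built from the quadratic character of a finite field.

We keep the notation of~\cite{MagsinoMP:21}.
Form $\mathcal{I}\subseteq[n]$ by retaining each index independently with probability $p$, and write $X\sim\operatorname{Sub}(S,p)$ for the principal submatrix of $S$ on $\mathcal{I}$.
The \textbf{empirical spectral distribution} of a symmetric matrix $Z$ with eigenvalues $\lambda_1,\ldots,\lambda_N$ is $\mu_Z:=\frac{1}{N}\sum_i\delta_{\lambda_i}$, with $\mu_Z:=0$ if $Z$ is empty.
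For $v>2$, the \textbf{Kesten--McKay distribution} is given by
\[
d\mu_{\operatorname{KM}(v)}(x):=\frac{v\sqrt{4(v-1)-x^2}}{2\pi(v^2-x^2)}\cdot 1_{\{x^2\leq4(v-1)\}}\,dx.
\]

\begin{theorem}
\label{thm.main}
Fix $p\in(0,\frac12)$.
Let $\{S_n\}_{n\in L}$ be any infinite family of symmetric conference matrices, indexed by their orders, and let $Z_n:=\frac{1}{p\sqrt{n}}X_n$ with $X_n\sim\operatorname{Sub}(S_n,p)$.
Then $\mu_{Z_n}$ converges almost surely to $\mu_{\operatorname{KM}(1/p)}$.
That is, with probability $1$,
\[
\mu_{Z_n}(a,b)\to\mu_{\operatorname{KM}(1/p)}(a,b)
\qquad\text{for all real }a<b.
\]
\end{theorem}

This is Theorem~1 of~\cite{MagsinoMP:21} without its hypothesis that $L$ is lacunary.
Nothing is assumed about the dependence between the $X_n$ for different $n$.

The proof in~\cite{MagsinoMP:21} expands $\mathbb{E}\operatorname{tr}(X^k)$ over set partitions, finds the limiting contribution of each partition by induction, sums these contributions using marked Dyck paths, and bounds the variance with Talagrand's inequality.
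The closest work to ours, and the simplest earlier proof we know, is that of Kunisky~\cite{Kunisky:23}, who treats incoherent tight frames of any redundancy.
He centers the coordinate projection and the Gram matrix, and shows that powers of their product have small trace.
He then deduces that the two matrices are asymptotically free, and identifies the limit through the free multiplicative convolution of two Bernoulli laws.
This gives convergence in probability, and he remarks that it gives almost sure convergence along lacunary sequences.
The same paper offers moment recursions and generating functions as an alternative to the free probability step, and derives a variant of the result of~\cite{MagsinoMP:21} from the work of Anderson and Farrell~\cite{AndersonF:14}.

We take from Kunisky the idea of estimating powers of the centered product, and Lemma~\ref{lem.small} below is an entrywise version of his estimate.
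The simplification lies in the passage from that estimate to the spectrum.
We observe that the $k$th power of the centered product, restricted to $\mathcal{I}$, \emph{equals} the $k$th orthogonal polynomial of the Kesten--McKay law evaluated at the rescaled submatrix (Lemma~\ref{lem.key}).
This identity follows from one line of matrix algebra, and it replaces both the free probability and the moment recursions.
No moment of the limit has to be computed, and since the identity holds for every outcome, there is no separate treatment of the variance or of the fluctuations of $|\mathcal{I}|$.
Testing a spectrum against these polynomials is a familiar technique for regular graphs, where they count non-backtracking walks; see McKay~\cite{McKay:81}, Li and Sol\'e~\cite{LiS:96}, and Sodin~\cite{Sodin:07}, who also applies it to random matrices.

Section~2 deduces Theorem~\ref{thm.main} from the identity, and Section~3 proves the identity.

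\subsection{Notation}

For an $n\times n$ matrix $A$, we write $A_\mathcal{I}$ for its principal submatrix on $\mathcal{I}$.
Limits are taken as $n\to\infty$ in $L$, and we drop the subscript $n$ when it is not needed.
The relation $f\lesssim_{p,k}g$ means that $f\leq Cg$ for a constant $C$ depending only on $p$ and $k$.
Throughout,
\[
v:=1/p,\qquad q:=v-1>1,\qquad \mu:=\mu_{\operatorname{KM}(v)}.
\]

\section{Proof of the main result}

In place of the monomials $x^k$, we work with the polynomials
\begin{equation}
\label{eq.recurrence}
Q_0(x):=1,\qquad
Q_1(x):=\frac{q}{v}\,x,\qquad
Q_{k+1}(x):=xQ_k(x)-qQ_{k-1}(x)\quad(k\geq1).
\end{equation}
Since $Q_k$ has degree $k$, they form a basis of $\mathbb{R}[x]$.
They are known to be orthogonal with respect to $\mu$; see~\cite{LiS:96,Sodin:07}.
We need only the following special case, and we include its proof.

\begin{proposition}
\label{prop.orthogonal}
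We have $\int Q_0\,d\mu=1$, and $\int Q_k\,d\mu=0$ for every $k\geq1$.
\end{proposition}

\begin{proof}
Substitute $x=2\sqrt{q}\cos\theta$ with $\theta\in[0,\pi]$, and put $w:=e^{i\theta}$.
Then
\[
v\sin\theta\cdot Q_k(x)
=q^{k/2}\big(q\sin((k+1)\theta)-\sin((k-1)\theta)\big)
=q^{k/2}\operatorname{Im}\big(w^{k+1}(q-\overline{w}^2)\big),
\]
where the first equality holds because both sides satisfy the recurrence in~\eqref{eq.recurrence} and agree for $k=0,1$.
Moreover, $v^2-x^2=|q-w^2|^2$, so $d\mu$ becomes $\frac{2qv\sin^2\theta}{\pi|q-w^2|^2}\,d\theta$.
Since $q>1$, we may expand a geometric series and integrate term by term:
\[
\int Q_k\,d\mu
=\frac{2q^{k/2}}{\pi}\int_0^\pi\sin\theta\cdot\operatorname{Im}\frac{w^{k+1}}{1-w^2/q}\,d\theta
=\frac{2q^{k/2}}{\pi}\sum_{j=0}^\infty q^{-j}\int_0^\pi\sin\theta\,\sin((k+1+2j)\theta)\,d\theta.
\]
The last integral equals $\pi/2$ if $k=j=0$ and vanishes otherwise.
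\end{proof}

Our task is therefore to show that each $Q_k$ with $k\geq1$ has a small average over the spectrum.
Let $P$ be the $n\times n$ diagonal projection onto the coordinates in $\mathcal{I}$, and define
\[
U:=\frac{1}{\sqrt{n-1}}S,\qquad
D:=vP-I,\qquad
B:=UD,\qquad
Y:=vU_\mathcal{I}=\frac{1}{p\sqrt{n-1}}X.
\]
The diagonal entries $d_1,\ldots,d_n$ of $D$ equal $q$ on $\mathcal{I}$ and $-1$ elsewhere.
They are independent, with mean $vp-1=0$ and absolute value at most $q$.

\begin{lemma}[Key algebraic lemma]
\label{lem.key}
For every nonempty $\mathcal{I}\subseteq[n]$ and every $k\geq0$,
\[
Q_k(Y)=(B^k)_\mathcal{I}.
\]
\end{lemma}

We prove Lemma~\ref{lem.key} in Section~3.
Because $D$ is centered, a crude count is enough to bound the diagonal of the right-hand side.
We use the sixth moment so that the bound can be summed over both the position and the dimension.

\begin{lemma}
\label{lem.small}
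For every $k\geq1$ and $i\in[n]$, we have $\mathbb{E}\,|(B^k)_{ii}|^6\lesssim_{p,k}n^{-3}$.
\end{lemma}

\begin{proof}
Since $B_{ii}=0$, we may assume $k\geq2$.
Then $(B^k)_{ii}=Rd_i$, where
\[
R:=\sum_{j_1,\ldots,j_{k-1}\in[n]}U_{ij_1}U_{j_1j_2}\cdots U_{j_{k-1}i}\cdot d_{j_1}\cdots d_{j_{k-1}}.
\]
Put $m:=3(k-1)$ and expand $R^6$ as a sum over tuples in $[n]^{2m}$.
Each term is a product of $6k$ entries of $U$ and $2m$ of the variables $d_j$, so its absolute value is at most $(n-1)^{-3k}q^{2m}$.
If some value occurs exactly once in the tuple, then the term has mean zero by independence.
Every other tuple takes at most $m$ distinct values.
There are at most $n^mm^{2m}$ such tuples, as one sees by choosing a list of $m$ values and then assigning a member of the list to each position.
Hence
\[
\mathbb{E}\,|(B^k)_{ii}|^6
\leq q^6\,\mathbb{E}R^6
\leq q^{6k}m^{2m}\cdot\frac{n^{3k-3}}{(n-1)^{3k}}
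\lesssim_{p,k}n^{-3}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For each $k\geq1$, Lemma~\ref{lem.small} gives
\[
\mathbb{E}\sum_{n\in L}\sum_{i=1}^n|(B_n^k)_{ii}|^6
\lesssim_{p,k}\sum_{n\in L}n^{-2}<\infty.
\]
The double sum is thus almost surely finite, which forces $\max_i|(B_n^k)_{ii}|\to0$.
Also, since $\sum_n(1-p)^n<\infty$, almost surely $\mathcal{I}_n$ is nonempty for all large $n$.
Fix an outcome for which these countably many events all occur.
By Lemma~\ref{lem.key},
\[
\int Q_k\,d\mu_{Y_n}
=\frac{1}{|\mathcal{I}_n|}\operatorname{tr}Q_k(Y_n)
=\frac{1}{|\mathcal{I}_n|}\sum_{i\in\mathcal{I}_n}(B_n^k)_{ii}
\to\left\{\begin{array}{cl}1&\text{if }k=0\\0&\text{if }k\geq1.\end{array}\right.
\]
By Proposition~\ref{prop.orthogonal}, this limit is $\int Q_k\,d\mu$.
Since the $Q_k$ span $\mathbb{R}[x]$, every moment of $\mu_{Y_n}$ converges to the corresponding moment of $\mu$.
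The same holds for $\mu_{Z_n}$, because $Z_n=\sqrt{1-1/n}\cdot Y_n$.

Finally, $U_n$ is orthogonal, so each $\mu_{Z_n}$ is supported in $[-v,v]$, as is $\mu$.
The Weierstrass approximation theorem then shows that $\mu_{Z_n}\to\mu$ weakly.
As $\mu$ has no atoms, it follows that $\mu_{Z_n}(a,b)\to\mu(a,b)$ for all $a<b$.
\end{proof}

\section{Proof of Lemma~\ref{lem.key}}

We use two rules for principal submatrices.
For any $n\times n$ matrices $A$ and $M$,
\[
A_\mathcal{I}M_\mathcal{I}=(APM)_\mathcal{I},
\qquad
(DM)_\mathcal{I}=(MD)_\mathcal{I}=qM_\mathcal{I}.
\]
The first is the definition of matrix multiplication, and the second holds because $D$ is diagonal with $d_i=q$ for $i\in\mathcal{I}$.

\begin{proof}[Proof of Lemma~\ref{lem.key}]
We have $(B^0)_\mathcal{I}=Q_0(Y)$ and $B_\mathcal{I}=qU_\mathcal{I}=Q_1(Y)$.
Next, $vUP=U(D+I)=B+U$, while $U^2=I$ gives $UB=D$.
Thus, for every $k\geq1$,
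\[
Y(B^k)_\mathcal{I}
=(vUPB^k)_\mathcal{I}
=(B^{k+1}+DB^{k-1})_\mathcal{I}
=(B^{k+1})_\mathcal{I}+q(B^{k-1})_\mathcal{I}.
\]
By~\eqref{eq.recurrence}, the matrices $Q_k(Y)$ satisfy the same recurrence, so the two sequences coincide.
\end{proof}

The identity is not special to redundancy $2$.
For a real equiangular tight frame of redundancy $1+\rho^2$ with $\rho>0$, write the Gram matrix as $I+\rho U$.
Tightness says that $U^2=I+cU$ with $c=\rho-1/\rho$, and so $UB=D+cB$.
The same computation then proves Lemma~\ref{lem.key} for the polynomials defined by $Q_{k+1}(x)=(x-c)Q_k(x)-qQ_{k-1}(x)$, with $Q_0$ and $Q_1$ unchanged.
We refer to~\cite{Kunisky:23} for the limit theorem in that generality.

\begin{thebibliography}{99}

\bibitem{AndersonF:14}
G.~W.~Anderson, B.~Farrell,
Asymptotically liberating sequences of random unitary matrices,
Adv.\ Math.\ 255 (2014) 381--413.

\bibitem{BandeiraFMW:13}
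A.~S.~Bandeira, M.~Fickus, D.~G.~Mixon, P.~Wong,
The road to deterministic matrices with the restricted isometry property,
J.\ Fourier Anal.\ Appl.\ 19 (2013) 1123--1149.

\bibitem{HaikinGMZ:21}
M.~Haikin, M.~Gavish, D.~G.~Mixon, R.~Zamir,
Asymptotic frame theory for analog coding,
arXiv:2108.12618 (2021).

\bibitem{HaikinZG:17}
M.~Haikin, R.~Zamir, M.~Gavish,
Random subsets of structured deterministic frames have MANOVA spectra,
Proc.\ Natl.\ Acad.\ Sci.\ USA 114 (2017) E5024--E5033.

\bibitem{Kunisky:23}
D.~Kunisky,
Generic MANOVA limit theorems for products of projections,
arXiv:2301.09543 (2023).

\bibitem{LiS:96}
W.-C.~W.~Li, P.~Sol\'e,
Spectra of regular graphs and hypergraphs and orthogonal polynomials,
European J.\ Combin.\ 17 (1996) 461--477.

\bibitem{MagsinoMP:21}
M.~Magsino, D.~G.~Mixon, H.~Parshall,
Kesten--McKay law for random subensembles of Paley equiangular tight frames,
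Constr.\ Approx.\ 53 (2021) 381--402; arXiv:1905.04360.

\bibitem{McKay:81}
B.~D.~McKay,
The expected eigenvalue distribution of a large regular graph,
Linear Algebra Appl.\ 40 (1981) 203--216.

\bibitem{Sodin:07}
S.~Sodin,
Random matrices, non-backtracking walks, and orthogonal polynomials,
J.\ Math.\ Phys.\ 48 (2007) 123503.

\bibitem{StrohmerH:03}
T.~Strohmer, R.~W.~Heath,
Grassmannian frames with applications to coding and communication,
Appl.\ Comput.\ Harmon.\ Anal.\ 14 (2003) 257--275.

\end{thebibliography}

\end{document}
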